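\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newcommand{\e}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\s}{\sigma}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ind}{\mathbb{I}}
\newcommand{\Mom}[1]{(\mathfrak{M}_{#1})}
\newcommand{\Reg}{(\mathfrak{R})}

\title{Complexity of approximation of random fields:\\
exact asymptotics uniform in the error level}
\author{Claude}
\date{Autonomous unpublished manuscript}

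\begin{document}
\maketitle

\begin{abstract}
We study the average case information complexity $n(\e,d)$ of $d$-parametric
random fields of tensor product-type. For regularly decaying marginal
eigenvalues we give an explicit function equivalent to $n(\e,d)$ as
$d\to\infty$, uniformly in $0<\e\le\e_0$ for any $\e_0<1$. For eigenvalues of
power type, in particular for the Brownian sheet, one formula is exact whenever
$d+\e^{-1}\to\infty$ and $\e^2\le1/2$.

We then turn to a fixed level $\e$ and obtain the exact asymptotics without the
usual third logarithmic moment. Finally, we prove that the form of the
asymptotics conjectured by Lifshits and Tulyakova holds for all $\e$ if and only
if this moment is finite and the spectrum is nonlattice.
\end{abstract}

\section{Introduction and set-up}

Let $\la_1\ge\la_2\ge\dots$ be a finite or infinite sequence of positive
numbers, not all equal, with $\Lambda=\sum_i\la_i^2<\infty$. Let
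$\{\varphi_i\}$ be orthonormal in $L_2[0,1]$. Consider the random field
\[
X(t)=\sum_{\bk=(k_1,\dots,k_d)}\xi_{\bk}\prod_{l=1}^d\la_{k_l}\varphi_{k_l}(t_l),
\qquad t\in[0,1]^d,
\]
with uncorrelated centered coefficients $\xi_\bk$ of unit variance. For
$\e\in(0,1)$, the \emph{information complexity} $n(\e,d)$ is the least number of
terms in a partial sum $X_n$ such that
$\EE\|X-X_n\|_2^2\le\e^2\,\EE\|X\|_2^2$. Put
\[
p_i=\la_i^2/\Lambda,\qquad p_\bk=p_{k_1}\cdots p_{k_d}.
\]
Then $n(\e,d)$ is the least size of a set of multi-indices on which the
$p_\bk$ add up to at least $1-\e^2$.

Following \cite{LT}, choose an index $i$ with probability $p_i$ and set
$U=-\log\la_i$. The moment of order $\theta$ of $U$ is finite under the condition
\begin{description}
\item[$\Mom{\theta}$] \quad $\sum_i|\log\la_i|^\theta\la_i^2<\infty$.
\end{description}
When they exist, $M$, $\s^2$ and $\alpha^3$ denote the mean, the variance and
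the third central moment of $U$. Let $\Phi$ and $\phi$ be the standard normal
distribution function and density. Define $z=z(\e)$, $q=q(\e)$ and the explosion
coefficient $\cE$ by
\[
1-\Phi(z)=\e^2,\qquad q=\s z,\qquad \cE=\Lambda e^{2M}.
\]
In the \emph{lattice case} all $\log(\la_1/\la_i)$ lie in $h\ZZ$ for some $h>0$,
and we take the largest such $h$. In the \emph{nonlattice case} we put $h=0$.

\begin{theorem}[Lifshits and Tulyakova \cite{LT}]\label{T:LT}
Under $\Mom2$, for each fixed $\e$,
\[
\log n(\e,d)=d\log\cE+2q\sqrt d+o(\sqrt d),\qquad d\to\infty.
\]
\end{theorem}

It was conjectured in \cite{LT} that additional assumptions would give
\begin{equation}\label{conj}
n(\e,d)\sim C(\e)\,\cE^de^{2q\sqrt d}\,d^{-1/2}.
\end{equation}
Serdyukova \cite[Theorem 3.2.1]{S} addressed this conjecture under $\Mom3$.
In the nonlattice case \eqref{conj} does hold under $\Mom3$, with
\begin{equation}\label{const}
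C(\e)=\frac{\phi(z)}{2\s}\exp\Big\{\frac{\alpha^3(z^2-1)}{3\s^2}\Big\}.
\end{equation}
The exponential factor is missing in \cite{S}, where a quantile is replaced by
its limit although it is multiplied by $\sqrt d$ in an exponent. Also, the
lattice constant stated there has to be replaced by an oscillating factor.
We claim no novelty for the fixed-level result under $\Mom3$. Khartov
\cite{Kh11} studied the exact asymptotics at a fixed level in both cases.
Moreover, $n(\e,d)$ is the optimal size of a fixed-length code for a memoryless
source, and in that language \eqref{const} goes back to Strassen \cite{Str};
see also \cite{Hay}.

Without $\Mom3$, logarithmic asymptotics are known \cite{Kh15}. For fixed $d$
and $\e\to0$ the problem reduces to the asymptotics of tensor product
eigenvalues, see \cite{LT,KNN,Kr}. Upper estimates in terms of both $\e$ and $d$
are given in \cite{KK,PK}. Errors that decay at a fixed exponential rate in $d$
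have been studied in information theory: see \cite{CL}, the bounds for finite
alphabets in \cite{TGK}, which determine $\log n$ up to $O(1)$, and the saddle
point expansions in \cite{VV}.

To our knowledge, no earlier formula is exact uniformly in $\e$ down to zero,
even for the Brownian sheet, and no exact fixed-level formula dispenses with
$\Mom3$. We obtain both, and we determine all spectra for which \eqref{conj} is
true.

Several of our tools are borrowed. Lemma~\ref{L:dual} is a form of the
Neyman--Pearson duality. The shift $\beta$ below is an inverted form of
Barndorff-Nielsen's $r^*$ correction, see \cite{J}. Log-concavity was used in
\cite{J,BK} to make saddle point approximations uniform for laws with densities.
Our laws are discrete, and we combine this idea with smoothing in the manner of
Stone \cite{St}. The function $L_d$ below is Hall's leading term \cite{Hall}, and
the necessity of $\Mom3$ is related to Ibragimov's converse to the Berry--Esseen
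theorem \cite[Chapter 3]{IL}.

\section{Main results: the exact intractability rate}

Introduce the spectral zeta function and its abscissa of convergence,
\[
Z(s)=\sum_ip_i^s,\qquad s_0=\inf\{s>0:Z(s)<\infty\}\in[0,1].
\]
Throughout, $\tau=1-s$. For $s>0$ with $Z(s)<\infty$, choose $i$ with probability
$p_i^s/Z(s)$ and put $V=-\log p_i$. Let $S_d$ be the sum of $d$ independent
copies of $V$. We write $\PP_s$ and $\EE_s$ for the corresponding probability and
expectation. Under $\PP_1$ we have $V=2U+\log\Lambda$.

In the lattice case put
\[
\LL_d=-d\log p_1+2h\ZZ,\qquad h_s=h\coth(hs)+h\coth(h\tau)-\frac1{s\tau}.
\]
In the nonlattice case put $\LL_d=\RR$ and $h_s=0$. Always $S_d\in\LL_d$. Define
the \emph{lattice factor} by
\begin{equation}\label{K}
K_d(s,t)=\max_{w:\,t+w\in\LL_d}F_s(w),\qquad
F_s(w)=e^{sw}\Big(1+sh_s+s\,\frac{1-e^{\tau w}}{\tau}\Big).
\end{equation}
At $s=1$ these expressions are understood by continuity, so that
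$F_1(w)=e^w(1+h_1-w)$. \emph{In the nonlattice case $K_d\equiv1$.}

\subsection{Asymptotics uniform in the error level}

Assume $s_0<1$. For $s>s_0$ let $m(s)=-(\log Z)'(s)$, $v(s)=(\log Z)''(s)$ and
$\mu(s)$ be the mean, the variance and the third central moment of $V$ under
$\PP_s$. Put
\[
H(s)=sm(s)+\log Z(s),\qquad D(s)=m(s)-H(s),\qquad
\beta(s)=\frac1{2\tau}\log\frac{2D(s)}{\tau^2v(s)}.
\]
Here $H(s)>0$ is the entropy of the distribution $\{p_i^s/Z(s)\}$. Expanding
$0=\log Z(s+\tau)$ at $s$ gives $D=\tau^2v/2-\tau^3\mu/6+O(\tau^4)$ near $s=1$.
So $\beta$ is continuous if we put $\beta(1)=-\mu(1)/(6v(1))$. Since $D(1)=0$
and $D'=-\tau v$, the equation
\begin{equation}\label{saddle}
\operatorname{sign}(1-s)\sqrt{2D(s)}=z(\e)/\sqrt d
\end{equation}
has at most one solution $s=s(\e,d)$. We call it the \emph{saddle point}, and
with this $s$ we put
\begin{equation}\label{N}
\cN(\e,d)=\frac{\exp\{dH(s)+s\beta(s)\}}{s\sqrt{2\pi d\,v(s)}}.
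\end{equation}

Let $N_d(x)=\#\{\bk:p_\bk\ge e^{-x}\}$ be the counting function in dimension $d$.
To reach arbitrarily small $\e$ we use the following regularity assumption.
\begin{description}
\item[$\Reg$] \emph{For some $k\ge1$ we have $N_k(x)\sim e^{\gamma(x)}$ as
$x\to\infty$, where $\gamma$ is a $C^2$ function on a half-line such that, for
some $\kappa>0$,}
\[
\gamma'>0,\qquad -\kappa\gamma'^2\le\gamma''\le0,\qquad
\gamma(x)=s_0x+O(x/\log x).
\]
\end{description}
It implies $s_0<1$ (Lemma~\ref{L:edge}). It covers power, exponential and
stretched exponential decay, and all the examples of \cite{S}; see
Section~\ref{S:ex}.

\begin{theorem}\label{T:unif}
Let $s_0<1$, and let $s$ be the saddle point. The relation
\begin{equation}\label{main}
n(\e,d)=K_d\big(s,\,dm(s)+\beta(s)\big)\,\cN(\e,d)\,(1+o(1)),\qquad d\to\infty,
\end{equation}
holds in the following two situations.
\begin{itemize}
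\item[(a)] With no further assumption, it holds uniformly over all $\e$ whose
saddle point lies in a given compact interval $I\subset(s_0,\infty)$.
\item[(b)] Under $\Reg$, for every $\e_0<1$ it holds uniformly over
$0<\e\le\e_0$. The saddle point exists for all these $\e$ once $d$ is large.
\end{itemize}
\end{theorem}

For eigenvalues of power type the dimension need not grow. Denote the ratio in
Stirling's formula by
$\Gamma_*(y)=\Gamma(y)/(\sqrt{2\pi}\,y^{y-1/2}e^{-y})$.

\begin{corollary}\label{C:power}
Let $r>1$, $\nu>0$, and restrict $\e$ to $0<\e^2\le1/2$.
\begin{itemize}
\item[(a)] If $\la_i^2\sim C\,i^{-r}(\log i)^{r(\nu-1)}$ with $C>0$, then
\[
n(\e,d)=\Gamma_*(\nu d)^{-r/(r-1)}\,\cN(\e,d)\,(1+o(1)),
\qquad d+\e^{-1}\to\infty.
\]
\item[(b)] If only $\la_i^2\asymp i^{-r}(\log i)^{r(\nu-1)}$, then
$n(\e,d)/\cN(\e,d)$ lies between two positive constants that depend neither on
$\e$ nor on $d\ge1$.
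\end{itemize}
\end{corollary}

\begin{remark}
Formula \eqref{N} has the form $d^{-1/2}A_1(z/\sqrt d)\exp\{dA_2(z/\sqrt d)\}$.
Thus two functions of one variable describe the joint dependence on $\e$ and $d$.
\end{remark}

\begin{remark}
Theorem~\ref{T:unif}(b) is false without some regularity, even when the saddle
point exists; see Section~\ref{S:counter}. We do not claim that $\Reg$ is
necessary.
\end{remark}

\subsection{A fixed error level}

Now $s_0=1$ is allowed. Let $\delta=\pi/(2h)$ in the lattice case and $\delta=1$
otherwise, and put
\[
T_d(t)=\frac12+\frac1\pi\int_0^\delta
\operatorname{Im}\big(Z(1-iu)^de^{-iut}\big)\frac{\mathrm{d}u}u.
\]
Under $\Mom2$ let $W=(U-M)/\s$ and
\[
L_d(x)=d\,\big(\EE\Phi(x-W/\sqrt d)-\Phi(x)\big)+\tfrac12x\phi(x),\qquad
\eta_d=\EE\, W^2\min\{1,|W|/\sqrt d\}.
\]
Note that $\eta_d\to0$.

\begin{theorem}\label{T:fixed}
Suppose that under $\PP_1$ the variables $(S_d-a_d)/b_d$, with some $a_d\in\RR$
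and $b_d>0$, converge in distribution to a nondegenerate, hence stable, law.
Let $\phi_*$ be its density and $z_*$ its $(1-\e^2)$-quantile, where $\e$ is
fixed. Then for large $d$ the equation $T_d(t)=\e^2$ has a root
$t_d=a_d+b_d(z_*+o(1))$, and
\begin{equation}\label{fixed}
n(\e,d)=K_d(1,t_d)\,\phi_*(z_*)\,\frac{e^{t_d}}{b_d}\,(1+o(1)),
\qquad d\to\infty.
\end{equation}
Under $\Mom2$ this holds with $\phi_*=\phi$, $z_*=z$, $b_d=2\s\sqrt d$ and
\begin{equation}\label{td}
t_d=d\log\cE+2q\sqrt d-2\s\sqrt d\,\Big(\frac{L_d(z)}{\phi(z)}+O(\eta_d^2)\Big).
\end{equation}
\end{theorem}

\begin{remark}
By \cite[Theorem 1]{Kh15}, the hypothesis is the condition under which a
logarithmic asymptotics $\log n(\e,d)=a_d+\tilde q(\e)b_d+o(b_d)$ with
$b_d\to\infty$ and nonconstant $\tilde q$ exists. Under $\Mom{5/2}$ dominated
convergence gives $\eta_d=o(d^{-1/4})$, so \eqref{td} determines $t_d$ up to
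$o(1)$ and no equation has to be solved.
\end{remark}

The last theorem has no a priori assumption on the spectrum.

\begin{theorem}\label{T:iff}
For a number $E>0$ and a real function $\tilde q$ on $(0,1)$ consider the ratio
\begin{equation}\label{ratio}
n(\e,d)\big/\big(E^de^{2\tilde q(\e)\sqrt d}\,d^{-1/2}\big),\qquad d=1,2,\dots
\end{equation}
\begin{itemize}
\item[(a)] One can choose $E$ and $\tilde q$ so that for each $\e$ this ratio is
bounded away from $0$ and $\infty$ if and only if $\Mom3$ holds.
\item[(b)] One can choose them so that for each $\e$ it has a finite positive
limit if and only if $\Mom3$ holds and the spectrum is nonlattice. Then $E=\cE$,
$\tilde q=q$, and the limit is \eqref{const}.
\end{itemize}
\end{theorem}

\section{Proof of the main results}

Positive constants $c,C$ may change from line to line. We often omit the
argument $s$. We write
\[
\psi(u)=\EE_se^{iuV}=Z(s-iu)/Z(s),
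\]
and $\xi$ is a standard exponential variable independent of all others.

\subsection{Reduction to a Fourier integral}

Put
\[
R(t)=\sum_\bk\min\{1,e^tp_\bk\}-e^t\e^2.
\]
This function is concave in $e^t$, hence unimodal in $t$.

\begin{lemma}\label{L:dual}
We have $n(\e,d)-1<\sup_{t\in\LL_d}R(t)\le\sup_{t\in\RR}R(t)\le n(\e,d)$.
\end{lemma}

\begin{proof}
Let $r_j$ be the sum of all $p_\bk$ except the $j$ largest, and let $n=n(\e,d)$.
Then $r_n\le\e^2<r_{n-1}$. For every $t$ we have $R(t)\le n+e^t(r_n-\e^2)\le n$.
If $e^{-t}$ is the $n$th largest $p_\bk$, then $t\in\LL_d$ and
$R(t)=n-1+e^t(r_{n-1}-\e^2)>n-1$.
\end{proof}

In all the limits below $n(\e,d)\to\infty$, so it is enough to find the
asymptotics of either supremum.

\begin{lemma}\label{L:loc}
Let $s$ stay in a compact subset of $(0,\infty)$. Then $e^{-2hs}\le K_d(s,t)\le C$.
Suppose that for some $t_*$ and $\Theta>0$, depending on $d$ and $\e$,
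\[
R(t_*+w)=\Theta\,(F_s(w)+o(1))
\]
uniformly over bounded sets of $w$ with $t_*+w\in\LL_d$. Then
$\sup_{\LL_d}R\sim\Theta K_d(s,t_*)$.
\end{lemma}

\begin{proof}
The function $h\coth(hy)-1/y$ is odd and increasing, so $h_s\ge0$. Hence
$F_s(w)\ge e^{-2hs}$ on $[-2h,0]$, and this interval contains an admissible $w$.
The bracket in \eqref{K} decreases in $w$. As $w\to\infty$ it tends to $-\infty$
if $s\le1$, and to $1/\tau+sh_s<0$ if $s>1$. Also $F_s(w)\to0$ as $w\to-\infty$,
uniformly in $s$. By compactness there is $A$ such that $F_s(w)<e^{-2hs}/2$ for
all $|w|\ge A$ and all our $s$. This gives the bounds on $K_d$. By unimodality,
the supremum of $R(t_*+w)$ may be taken over $|w|\le A+2h$, and the claim follows.
\end{proof}

Introduce the kernel
\[
Q_s(y)=e^{sy}\ind\{y\le0\}+e^{-\tau y}\big(\ind\{y>0\}-\ind\{\tau<0\}\big).
\]
The identity $\sum_\bk G(-\log p_\bk)=Z(s)^d\,\EE_se^{sS_d}G(S_d)$ gives
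\begin{equation}\label{tilt}
R(t)=Z(s)^de^{st}\,\EE_sQ_s(S_d-t)-e^t\big(\e^2-\ind\{\tau<0\}\big).
\end{equation}
For $\tau\ne0$ the kernel is continuous and integrable, and
\[
\widehat Q_s(u)=\int Q_s(y)e^{-iuy}\dd y=\frac1{s-iu}+\frac1{\tau+iu}
=\frac1{(s-iu)(\tau+iu)},\qquad|\widehat Q_s(u)|\le u^{-2}.
\]
Therefore
\begin{equation}\label{inv}
\EE_sQ_s(S_d-t)=\frac1{2\pi}\int_\RR\psi(u)^de^{-iut}\,\widehat Q_s(u)\dd u.
\end{equation}
For $\tau=0$ the left side equals $\PP_1(S_d+\xi>t)$. By the inversion formula
for distribution functions, \eqref{inv} remains true if we take the principal
value at zero and add $1/2$. Put
\[
f_d(t)=\frac1{2\pi}\int_{-\delta}^\delta\psi(u)^de^{-iut}\dd u,\qquad
J_d(t)=\frac1{2\pi}\int_{-\delta}^\delta\frac{\psi(u)^de^{-iut}}{\tau+iu}\dd u,
\]
with $J_d=T_d$ when $\tau=0$.

\begin{lemma}\label{L:far}
Let $s$ vary in a compact set $I\subset(0,\infty)$ on which $Z$ is finite.
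Suppose that $\int_{-\delta}^\delta|\psi|^{d-1}\dd u\le C/b_d$, where
$\log b_d=o(d)$. Then, uniformly in $s\in I$ and $t\in\LL_d$,
\[
\EE_sQ_s(S_d-t)=J_d(t)+(1/s+h_s)f_d(t)+o(1/b_d).
\]
\end{lemma}

\begin{proof}
We have $|\psi(u)|<1$ for $0<|u|\le\delta$, and for all $u\neq0$ in the
nonlattice case. By joint continuity in $(s,u)$, $|\psi|^d$ is exponentially small
on compact parts of these ranges. Hence, for any function $G$ continuous on
$I\times[-\delta,\delta]$,
\begin{equation}\label{freeze}
\frac1{2\pi}\int_{-\delta}^\delta\psi(u)^de^{-iut}G(s,u)\dd u
=G(s,0)f_d(t)+o(1/b_d).
\end{equation}

\emph{Nonlattice case.} Apply \eqref{freeze} with $G=1/(s-iu)$. It remains to
bound the part $|u|>\delta=1$ of \eqref{inv}. With $j=\lfloor d/2\rfloor$, the
function $|\psi|^{2j}$ is a characteristic function, and $(1-|u|)_+$ has a
nonnegative Fourier transform. So for every $y$,
\[
\int(1-|u-y|)_+|\psi(u)|^{2j}\dd u\le\int(1-|u|)_+|\psi(u)|^{2j}\dd u\le C/b_d.
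\]
Thus the part $|u|>T$ contributes at most $C/(Tb_d)$, while the part
$1\le|u|\le T$ is exponentially small. Let $d\to\infty$ and then $T\to\infty$.

\emph{Lattice case.} For $t\in\LL_d$ the function $\psi(u)^de^{-iut}$ has period
$2\delta=\pi/h$. Fold \eqref{inv} onto $[-\delta,\delta]$ and apply
\eqref{freeze} with
\[
G(s,u)=\frac1{s-iu}+\sum_{j\ne0}\widehat Q_s(u+\pi j/h).
\]
The symmetric sum $\sum_{j\ne0}(y+i\pi j/h)^{-1}$ equals $h\coth(hy)-1/y$, so
$G(s,0)=1/s+h_s$.
\end{proof}

\subsection{Saddle point in a compact interval}

Let $s\ne1$ be the saddle point, and put
\[
B=\sqrt{dv},\qquad g=\frac1{B\sqrt{2\pi}},\qquad a=\tau B.
\]
Then $z=ae^{\tau\beta}$ and $\cN=e^{dH+s\beta}g/s$. For $y\ne0$ define
\[
\Psi(y)=e^{y^2/2}\big(\ind\{y>0\}-\Phi(y)\big),\qquad
\chi(y)=1-\sqrt{2\pi}\,y\Psi(y)=\int_0^\infty xe^{-|y|x-x^2/2}\dd x.
\]
We have $\sqrt{2\pi}\,\Psi'=-\chi$ and $|\chi(y)|+|y\chi'(y)|\le3y^{-2}$, and
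$y^2\chi(y)\to1$ as $|y|\to\infty$. Also
\begin{equation}\label{mills}
\Psi(a)=\frac g\tau\,(1-\chi(a)),\qquad
\Psi(z)=\frac g\tau\,e^{-\tau\beta}(1-\chi(z)).
\end{equation}
Since $z^2/2=dD=dm-dH$, formula \eqref{tilt} becomes the exact identity
\begin{equation}\label{key}
R(dm+x)=e^{dH+sx}\big[\EE_sQ_s(S_d-dm-x)-e^{\tau x}\Psi(z)\big].
\end{equation}

\begin{proof}[Proof of Theorem~\ref{T:unif}(a)]
We may enlarge $I$. For fixed $d$, both $\sup_{\LL_d}R$ and the main term of
\eqref{main} are continuous in $\e$; the first is convex in $\e^2$. So it is
enough to prove uniformity over $s\in I\setminus\{1\}$.

Let $t=dm+x$ with $x$ bounded. For $|u|\le\delta$ we have $|\psi(u)|\le e^{-cu^2}$.
The Taylor expansion of $\log\psi$ at zero then gives, uniformly in $s\in I$ and
$|u|\le\delta$,
\[
\psi(u)^de^{-iut}=e^{-B^2u^2/2}\Big(1-iux+\frac{d\mu}6(iu)^3\Big)
+O\big((u^2+du^4+d^2u^6)e^{-cdu^2}\big).
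\]
Thus $f_d(t)=g+o(g)$. As $|\tau+iu|\ge|u|$, the remainder contributes $O(1/d)$ to
$J_d(t)$, however small $\tau$ is. The integrals
\[
\frac1{2\pi}\int_\RR\frac{(iu)^je^{-B^2u^2/2}}{\tau+iu}\dd u,\qquad j=0,1,3,
\]
equal $\Psi(a)$, $g\chi(a)$ and $gB^{-2}(a^2\chi(a)-1)$, respectively. Hence
\begin{equation}\label{J}
J_d(t)=\Psi(a)+g\Big[-x\chi(a)+\frac\mu{6v}\big(a^2\chi(a)-1\big)\Big]+o(g).
\end{equation}
We claim that
\begin{equation}\label{claim}
J_d(t)-e^{\tau x}\Psi(z)=g\,\frac{1-e^{\tau(x-\beta)}}\tau+o(g).
\end{equation}
It suffices to check this along sequences on which $a$ is bounded or
$|a|\to\infty$.

If $a$ is bounded, then $\tau=\sqrt{2\pi}\,ag=O(g)$ and $\mu/(6v)=-\beta+o(1)$.
The numbers $a$ and $z=a+a\tau\beta+O(g^2)$ have the same sign. Therefore
$\Psi(z)=\Psi(a)-g\beta a^2\chi(a)+o(g)$, and by \eqref{mills}
\[
e^{\tau x}\Psi(z)=\Psi(a)+g\big[x(1-\chi(a))-\beta a^2\chi(a)\big]+o(g).
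\]
By \eqref{J}, both sides of \eqref{claim} equal $g(\beta-x)+o(g)$.

If $|a|\to\infty$, then $J_d(t)=\Psi(a)+o(g)$. By \eqref{mills},
\[
\Psi(a)-e^{\tau x}\Psi(z)=g\,\frac{1-e^{\tau(x-\beta)}}\tau
+\frac g\tau\big[e^{\tau(x-\beta)}\chi(ae^{\tau\beta})-\chi(a)\big].
\]
The last bracket is $O(|\tau|a^{-2})$, and \eqref{claim} follows again.

Now put $x=\beta+w$. Lemma~\ref{L:far} with $b_d=\sqrt d$, together with
\eqref{key} and \eqref{claim}, gives
\[
R(dm+\beta+w)=\cN\,(F_s(w)+o(1))
\]
for bounded $w$ with $dm+\beta+w\in\LL_d$. Lemmas \ref{L:loc} and \ref{L:dual}
complete the proof.
\end{proof}

\subsection{Saddle point near the abscissa of convergence}

Here the variance $v$ is unbounded, and may be arbitrarily large compared with
$d$. We need estimates of $\psi$ on its natural scale.

\begin{lemma}\label{L:edge}
Assume $\Reg$. Then $s_0<1$, and the following hold as $s\downarrow s_0$.
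\begin{itemize}
\item[(i)] $v\ge c(s-s_0)^{-2}$ and $\EE_s|V-m|^3\le Cv^{3/2}$.
\item[(ii)] For all $T,\eta>0$ there are $\rho<1$ and $C_T$ such that eventually
\[
|\psi(u)|\le\rho\quad\text{for }\ \eta/\sqrt v\le|u|\le Ts,\qquad
\int_{|u|\le Ts}|\psi(u)|^{2k}\dd u\le C_T/\sqrt v.
\]
\item[(iii)] $D\to\infty$ and $|\beta|\le C\sqrt v$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $x_0=-k\log p_1$, so that $N_k$ vanishes exactly on $(-\infty,x_0)$. Replace
$\gamma$ by its tangent line to the left of some large point. We may then assume
that $\gamma$ is concave and $C^1$ on $[x_0,\infty)$, that $1/\gamma'$ is Lipschitz
with constant $\kappa$, and that $N_k\asymp e^\gamma$ there. The derivative
$\gamma'$ decreases to $s_0$. Hence $\int e^{\gamma(x)-s_0x}\dd x=\infty$. Since
$\int e^{-x}N_k(x)\dd x=1$, we get $s_0<1$.

Under $\PP_s$ the variable $S_k+\xi/s$ has the density
$f(x)=se^{-sx}N_k(x)/Z(s)^k$. Let $\tilde f$ be the probability density on
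$[x_0,\infty)$ proportional to $e^{\gamma(x)-sx}$. Its normalizing integral tends
to infinity, so its mass leaves every bounded set. Therefore
\begin{equation}\label{compare}
c\tilde f\le f\le C\tilde f,\qquad \|f-\tilde f\|_{L_1}\to0.
\end{equation}

\emph{Moments.} Let $y_0$ be a mode of $\tilde f$ and $\omega=1/\tilde f(y_0)$.
Since $(\log\tilde f)'\ge s_0-s$, integration over $[y_0,\infty)$ gives
$\omega\ge(s-s_0)^{-1}\ge1/s$. If $\tilde f(x)=e^{-l}/\omega$, log-concavity shows
that the mass between $x$ and $y_0$ is at least
$|x-y_0|/(\omega(1+l))$. Hence
\[
\tilde f(x)\le\omega^{-1}e^{1-|x-y_0|/\omega}.
\]
By \eqref{compare} and Jensen's inequality,
\begin{equation}\label{mom}
v\le C\omega^2,\qquad \EE_s|V-m|^3\le C\omega^3.
\end{equation}
Moreover,
\begin{equation}\label{psik}
\psi(u)^k=(1-iu/s)\int e^{iux}f(x)\dd x.
\end{equation}
Since $\int f^2\le C/\omega$, Plancherel's identity gives
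$\int_{|u|\le Ts}|\psi|^{2k}\dd u\le C_T/\omega$.

\emph{The characteristic function.} Replace $f$ by $\tilde f$ in \eqref{psik} and
integrate by parts. Uniformly in $|u|\le Ts$, the function $\psi^k$ differs by
$o(1)$ from the characteristic function of the probability measure
\[
\tilde P(\mathrm{d}x)=s^{-1}\tilde f(x_0)\,\delta_{x_0}(\mathrm{d}x)
+s^{-1}\gamma'(x)\tilde f(x)\dd x,
\]
where $\delta_{x_0}$ is the Dirac measure. We claim that there is $y\le\infty$
such that
\[
\gamma'\ge\frac s{2+\kappa}\ \text{ on }[x_0,y),\qquad
\int_{x_0}^y\tilde f\ge\frac1{2e}.
\]
If $\gamma'\ge s/2$ everywhere, take $y=\infty$. Otherwise, as
$\gamma'(x_0)>s/2$ for $s$ near $s_0$, there is $y_1$ with $\gamma'(y_1)=s/2$.
Take $y=y_1+1/s$. The first inequality is then the Lipschitz property. The second
follows from
\[
\int_{y_1}^y\tilde f\ge\frac{\tilde f(y_1)}{es},\qquad
\int_{y_1}^\infty\tilde f\le\frac{2\tilde f(y_1)}s.
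\]

Thus $\tilde P$ dominates a fixed multiple of a unimodal probability density
bounded by $2e/\omega$. Such a density is a mixture of the uniform laws on its
level sets. These are intervals, and those shorter than $\omega/(4e)$ have total
weight at most $1/2$. The characteristic function of each of the others has
modulus at most $1-c\min\{1,\omega^2u^2\}$. Consequently,
\begin{equation}\label{gap}
|\psi(u)|^k\le1-c\min\{1,\omega^2u^2\}+o(1)\qquad
\text{uniformly in }|u|\le Ts.
\end{equation}
Take $u=1/\omega\le s$ and use $|\psi(u)|^k\ge1-kvu^2/2$. This gives
$v\ge c\omega^2$. So $v\asymp\omega^2$ by \eqref{mom}, and (i) and (ii) follow.

\emph{The shift.} By (i) and $D'=-\tau v$ we have $D\to\infty$. Let
$\Delta=s-s_0$. The last condition in $\Reg$ gives
$\gamma(x)-s_0x\le\Delta x/4+e^{C/\Delta}$, and therefore
$\log Z(s_0+\Delta/2)\le e^{C/\Delta}$. As $\log Z$ is convex and $Z(s)\ge1$,
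\[
D\le m\le2\Delta^{-1}\log Z(s_0+\Delta/2).
\]
Hence $0\le\log D\le C/\Delta\le C\sqrt v$. Also $0\le\log v\le C\sqrt v$, and
$\tau$ is bounded away from zero. This proves (iii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:unif}(b)]
Since $D\to\infty$ at $s_0$, the saddle point exists and lies in $(s_0,2]$ for
all $\e\le\e_0$ when $d$ is large. By part (a), it is enough to consider sequences
with $d\to\infty$ and $s\to s_0$. Lemma~\ref{L:edge} then gives $sB\to\infty$,
$\beta=o(B)$ and $z\to\infty$.

Let $Y=S_d-dm$, and let $Y_0$ be centered Gaussian with variance $B^2$. For every
fixed $T$,
\begin{equation}\label{llt}
\int_{|u|\le Ts}\big|\EE_se^{iuY}-e^{-B^2u^2/2}\big|\dd u=o(g).
\end{equation}
Indeed, on $|u|\le\eta/\sqrt v$ with a small fixed $\eta$, the integrand is at
most $Cd^{-1/2}|Bu|^3e^{-B^2u^2/3}$. This is the classical estimate under a
bounded standardized third moment \cite[Chapter V, Lemma 1]{P}. On the remaining
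part, the integral of $|\psi|^d$ is at most $C_T\rho^{d-2k}/\sqrt v=o(g)$, and
the Gaussian term contributes $o(g)$.

Let $\vartheta$ be an independent variable with density proportional to
$(\sin(x/4)/x)^4$. It has a finite mean, and its characteristic function vanishes
outside $[-1,1]$. By \eqref{llt}, the densities of $Y+\vartheta/(Ts)$ and
$Y_0+\vartheta/(Ts)$ differ by $o(g)$ uniformly. In particular the first is
eventually at most $2g$, so that
\begin{equation}\label{conc}
\PP_s(x\le Y\le x+y)\le Cg\Big(y+\frac1{Ts}\Big),\qquad x\in\RR,\ y\ge0,
\end{equation}
with an absolute constant $C$. The same is true for $Y_0$. Let $Q$ be integrable
with total variation at most $2$. By \eqref{conc}, adding $\vartheta/(Ts)$ to $Y$
changes $\EE_sQ(Y-x)$ by at most $Cg/(Ts)$, and likewise for $Y_0$. Hence
\begin{equation}\label{smooth}
\sup_x\big|\EE_sQ(Y-x)-\EE Q(Y_0-x)\big|\le\frac{Cg}{Ts}+o(g)\int|Q|.
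\end{equation}

Take $Q=Q_s$, whose integral is $1/(s\tau)$. As $T$ is arbitrary,
\[
\EE_sQ_s(Y-x)=g\int Q_s(y)e^{-(x+y)^2/(2B^2)}\dd y+o(g/s)
\]
uniformly in $x\in\RR$. The right side is at most $(1+o(1))g/(s\tau)$ for all $x$.
It is equivalent to $g/(s\tau)$ at $x=\beta$, because $\beta$, $1/s$ and $1/\tau$
are all $o(B)$. Since $\chi(z)\to0$, formulas \eqref{key} and \eqref{mills} give
$R(dm+\beta)\sim\cN$. They also give, for all $w$,
\begin{equation}\label{maxw}
\frac{R(dm+\beta+w)}{\cN}\le\frac{Ae^{sw}-A'se^w}\tau\le A^{1/\tau}(A')^{-s/\tau},
\end{equation}
where $A,A'\to1$ do not depend on $w$. The last expression is the maximum of the
middle one over $w$. Thus $n(\e,d)\sim\cN$.

It remains to see that $K_d\to1$ in the lattice case. There $N_k$ is constant
between consecutive points of $\LL_k$, while $\gamma'\ge s_0$. So $\Reg$ forces
$s_0=0$. As $s\to0$, the number $h_s$ stays bounded, and the same maximization gives
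$e^{-2hs}\le K_d\le(1+s\tau h_s)^{1/\tau}\to1$.
\end{proof}

\subsection{Eigenvalues of power type}

\begin{proof}[Proof of Corollary~\ref{C:power}]
(a) Here $s_0=1/r$. There is $C_1>0$ such that, for every fixed $d$,
\begin{equation}\label{Nd}
N_d(x)\sim\frac{C_1^d}{s_0\Gamma(\nu d)}\,e^{s_0x}x^{\nu d-1},\qquad x\to\infty.
\end{equation}
This is known \cite{LT,KNN}; we recall the argument. For $d=1$ it is the
hypothesis, inverted. Next,
\[
N_{d+1}(x)=\int_{[0,x/2]}N_d(x-y)\dd N_1(y)+\int_{[0,x/2]}N_1(x-y)\dd N_d(y)
-N_d(x/2)N_1(x/2).
\]
Relation \eqref{Nd} implies
$\int_{[0,x]}e^{-s_0y}\dd N_d(y)\sim C_1^dx^{\nu d}/\Gamma(\nu d+1)$. After
rescaling, the two integrals therefore tend to the two halves of a beta integral.
The last term is smaller by a factor of order $1/x$. This proves \eqref{Nd} by
induction.

Taking $k\ge1/\nu$ we see that $\Reg$ holds. As $s_0>0$, the spectrum is
nonlattice. Since $\Gamma_*(y)\to1$ as $y\to\infty$, Theorem~\ref{T:unif}(b)
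leaves only the case where $d$ is fixed and $\e\to0$. Then $\Delta=s-s_0\to0$.
Computing the moments of the density $se^{-sx}N_1(x)/Z(s)$ of $V+\xi/s$, we find
\[
Z\sim C_1\Delta^{-\nu},\quad m\sim\nu/\Delta,\quad v\sim\nu/\Delta^2,\quad
D\sim\tau m,\quad \beta=O(\log(1/\Delta)).
\]
Let $y=\nu d$ and $t=dm+\beta+w$ with $w$ bounded. Then $\Delta t\to y$ and
$g\sim\Delta/\sqrt{2\pi y}$. By \eqref{Nd},
\[
\sum_\bk\min\{1,e^tp_\bk\}=\int_0^\infty N_d(t+x)e^{-x}\dd x\sim N_d(t)/\tau.
\]
Therefore
\[
\EE_sQ_s(S_d-t)\sim\frac{N_d(t)}{\tau Z^de^{st}}
\sim\frac{\Delta\,y^{y-1}e^{-y}}{s\tau\,\Gamma(y)}\sim\frac g{s\tau\,\Gamma_*(y)}.
\]
By \eqref{key} and \eqref{mills}, $R(t)/\cN=(Ae^{sw}-se^w)/\tau+o(1)$ with
$A=1/\Gamma_*(y)$. Unimodality and the maximization in \eqref{maxw} give
$\sup R\sim A^{1/(1-s_0)}\cN$, as required.

(b) The same induction gives $N_d(x)\asymp e^{s_0x}x^{\nu d-1}$ for each $d$.
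Likewise $Z\asymp\Delta^{-\nu}$, $m\asymp D\asymp1/\Delta$ and
$v\asymp\Delta^{-2}$. In particular the saddle point exists. It suffices to bound
$n/\cN$ from both sides along sequences of pairs $(\e,d)$. By
Theorem~\ref{T:unif}(a) and the continuity of $\cN$, we may assume that
$s\to s_0$, and that $d$ is constant or tends to infinity. We show that, eventually
on every bounded set of $w$,
\begin{equation}\label{two}
cg\le\EE_sQ_s(S_d-dm-\beta-w)\le Cg,
\end{equation}
with $c,C$ independent of that set. For constant $d$ this follows from the
computation in (a).

Let $d\to\infty$. In the proof of Lemma~\ref{L:edge} we keep the first relation
in \eqref{compare}. The second was used only to obtain \eqref{gap}. Since
$f\ge c\tilde f$, the level set argument applied to $\tilde f$ gives
\[
\Big|\int e^{iux}f(x)\dd x\Big|\le1-c\min\{1,\omega^2u^2\}.
\]
Now $\omega s\to\infty$, so \eqref{psik} yields \eqref{gap} for one sufficiently
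small $T$, and eventually $1/\omega\le Ts$. Hence Lemma~\ref{L:edge}, \eqref{conc}
and \eqref{smooth} hold with this $T$. The upper bound in \eqref{two} follows from
\eqref{conc}. For the lower bound, apply \eqref{smooth} to the indicator of a
sufficiently long fixed interval; $Q_s$ is bounded below on that interval.

By \eqref{key}, \eqref{mills} and \eqref{two}, the ratio $R(dm+\beta+w)/\cN$
lies between $ce^{sw}-Ce^w$ and $Ce^{sw}-ce^w$ on bounded sets of $w$.
Unimodality gives $\sup R\asymp\cN$.
\end{proof}

\subsection{A fixed error level}

In this subsection $s=1$.

\begin{proof}[Proof of Theorem~\ref{T:fixed}]
We use the following standard facts on stable laws \cite{IL,Zo}. The sequence
$b_d$ is regularly varying with positive index. The function $-\log|\psi(u)|$ is
regularly varying at zero with positive index. The density $\phi_*$ is continuous,
and positive in the interior of its support.

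By Potter's bounds near zero, and since $|\psi|<1$ on the rest of
$[-\delta,\delta]$, we have $|\psi(u/b_d)|^{d-1}\le Ce^{-c|u|^c}$ for
$|u|\le\delta b_d$. So Lemma~\ref{L:far} applies, and by dominated convergence
\[
b_df_d(a_d+b_dx)\to\phi_*(x)\qquad\text{uniformly in }x.
\]
The lemma gives $T_d(t)=\PP_1(S_d+\xi>t)+O(1/b_d)$ on $\LL_d$. Also
$T_d'=-f_d=O(1/b_d)$ everywhere. Hence $T_d(a_d+b_dx)\to\int_x^\infty\phi_*$.
As $\phi_*(z_*)>0$, the required root $t_d$ exists, and for bounded $w$
\[
T_d(t_d+w)=\e^2-w\,\phi_*(z_*)/b_d+o(1/b_d).
\]
By \eqref{tilt} and Lemma~\ref{L:far}, for $t_d+w\in\LL_d$,
\[
R(t_d+w)=\phi_*(z_*)\,\frac{e^{t_d}}{b_d}\,(F_1(w)+o(1)).
\]
Lemmas \ref{L:loc} and \ref{L:dual} give \eqref{fixed}.

Now assume $\Mom2$, and take $a_d=d\log\cE$, $b_d=2\s\sqrt d$. Put
$\ell_d(u)=d(\EE e^{iuW/\sqrt d}-1)+u^2/2$. Then
\[
|\ell_d(u)|\le u^2\,\EE\,W^2\min\{1,|uW|/\sqrt d\}\le(u^2+|u|^3)\eta_d.
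\]
For $|u|\le c\sqrt d$ with $c$ small, the middle expression is at most $u^2/8$.
Since $1/d\le C\eta_d^2$, in this range
\begin{align*}
\big(\EE e^{iuW/\sqrt d}\big)^d
&=\exp\{-u^2/2+\ell_d(u)+O(u^4/d)\}\\
&=e^{-u^2/2}(1+\ell_d(u))+O\big(\eta_d^2(u^4+u^6)e^{-u^2/4}\big).
\end{align*}
For $c\sqrt d\le|u|\le\delta b_d$ the left side is exponentially small. The
function $e^{-u^2/2}\ell_d(u)$ is the Fourier--Stieltjes transform of $L_d$.
Hence $|L_d|+|L_d'|\le C\eta_d$, and uniformly in $x$,
\[
T_d(a_d+b_dx)=1-\Phi(x)-L_d(x)+O(\eta_d^2).
\]
For $x=(t_d-a_d)/b_d\to z$ this gives first $x=z+O(\eta_d)$, and then
$x=z-L_d(z)/\phi(z)+O(\eta_d^2)$. This is \eqref{td}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:iff}]
Under $\Mom2$ we can write
\begin{equation}\label{G}
L_d(z)=d\,\EE\, G_z(W/\sqrt d),\qquad
G_z(y)=\Phi(z-y)-\Phi(z)+y\phi(z)+\tfrac12y^2z\phi(z).
\end{equation}
By Taylor's formula, $|G_z(y)|\le C\min\{y^2,|y|^3\}$ and
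$G_z(y)=-(z^2-1)\phi(z)y^3/6+O(y^4)$.

\emph{Sufficiency.} Under $\Mom3$ we have $\eta_d=O(d^{-1/2})$. Dominated
convergence in \eqref{G} turns \eqref{td} into
\begin{equation}\label{td3}
t_d=d\log\cE+2q\sqrt d+\frac{\alpha^3(z^2-1)}{3\s^2}+o(1).
\end{equation}
So for $E=\cE$ and $\tilde q=q$ the ratio \eqref{ratio} is equivalent to
$C(\e)K_d(1,t_d)$. This gives sufficiency in (a) and (b).

\emph{Necessity of $\Mom3$.} Suppose that \eqref{ratio} is bounded away from $0$
and $\infty$ for each $\e$. With $n=n(\e,d)$ and $y>0$,
\[
\PP_1(S_d>\log n+y)\le\e^2+e^{-y},\qquad \PP_1(S_d<\log n)<1-\e^2.
\]
For the first bound, separate the $n$ largest $p_\bk$ from the others. For the
second, note that fewer than $n$ of the $p_\bk$ exceed $1/n$. Taking $\e$ near $0$
and near $1$, we see that $(S_d-d\log E)/\sqrt d$ is tight. So for some $u>0$ and
all $d$ we have $|\psi(u/\sqrt d)|^{2d}\ge1/2$. If $V'$ is an independent copy
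of $V$, this gives
\[
d\,\EE_1\big[1-\cos\big(u(V-V')/\sqrt d\big)\big]\le\log2.
\]
By Fatou's lemma $\Mom2$ holds. Theorem~\ref{T:fixed} now forces $E=\cE$,
$\tilde q=q$ and
\begin{equation}\label{Lsmall}
L_d(z)=O(d^{-1/2}+\eta_d^2).
\end{equation}

Choose $\e$ with $z=1/2$. The function $x\phi(x)$ has a positive derivative on
$[0,1/2]$ and is negative for $x<0$. Hence, for $y\ge0$,
\[
G_z''(y)=z\phi(z)-(z-y)\phi(z-y)\ge c\min\{1,y\}.
\]
As $G_z(0)=G_z'(0)=0$, we get $G_z(y)\ge cy^2\min\{1,y\}$ for $y\geq0$. The
variable $W$ is bounded below, so \eqref{G} gives $L_d(z)\ge c\eta_d-Cd^{-1/2}$.
With \eqref{Lsmall} and $\eta_d\to0$, this shows that
$\sqrt d\,\eta_d=\EE\,W^2\min\{\sqrt d,|W|\}$ is bounded. Monotone convergence
gives $\Mom3$.

\emph{Necessity of the nonlattice condition in (b).} Assume $\Mom3$ and $h>0$,
and take $q\ne0$. Then $K_d(1,t)$ is a fixed continuous $2h$-periodic function of
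$t+d\log p_1$. It is not constant, since $F_1$ has a unique maximum point. By
\eqref{td3},
\[
t_d+d\log p_1=c_1d+2q\sqrt d+c_2+o(1)
\]
with real $c_1,c_2$. Given $\eta>0$, choose an integer $l\ge1$ such that
$lc_1\equiv c_3\pmod{2h}$ with $|c_3|<\eta$. Along $d=lj$ the sequence is congruent
to $c_3j+2q\sqrt{lj}+c_2+o(1)$. This is unbounded, and its steps are eventually
smaller than $2\eta$. Hence every residue modulo $2h$ is a limit point, and
$K_d(1,t_d)$ does not converge.
\end{proof}

\section{Appendix. Examples}\label{S:ex}

\subsection{Classical Gaussian fields}

The following fields, described in \cite[Section 3.4]{S}, satisfy
Corollary~\ref{C:power}(a) with $\nu=1$. Here $\zeta$ is the Riemann zeta function.
\[
\begin{array}{lll}
\text{Marginal process}&Z(s)&r\\ \hline
\text{Wiener process (Brownian sheet)}&(8/\pi^2)^s(1-4^{-s})\zeta(2s)&2\\
\text{Brownian bridge, centered Wiener process}&\zeta(2s)/\zeta(2)^s&2\\
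\text{Watson process}&2^{1-s}\zeta(2s)/\zeta(2)^s&2\\
\text{Centered integrated Brownian bridge}&\zeta(4s)/\zeta(4)^s&4\\
\text{Anderson--Darling process}&\sum_i(i(i+1))^{-s}&2
\end{array}
\]
So do the generalized Anderson--Darling processes considered there. For the
Brownian sheet, for instance, $n(\e,d)\sim\Gamma_*(d)^{-2}\cN(\e,d)$ as
$d+\e^{-1}\to\infty$ with $\e^2\le1/2$.

\subsection{Rapidly decaying eigenvalues}

If $\log(1/\la_i)\sim c\,i^\theta$ with $\theta>0$, then $\Reg$ holds with $k=1$
and $\gamma(x)=\theta^{-1}\log(x/(2c))$. This includes geometric sequences, which
are lattice. If $\la_i\asymp\exp\{-c(\log i)^\theta\}$ with $\theta>1$, then
$\Reg$ holds with $k=1$ and $\gamma(x)=(x/(2c))^{1/\theta}$.

\subsection{A spectrum for which uniformity fails}\label{S:counter}

Let $\la_i^2=\exp\{-e^i\}$. Then $s_0=0$ and $N_1(x)\sim\log x$. The function
$\gamma(x)=\log\log x$ meets all the requirements in $\Reg$ except the lower bound
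on $\gamma''$. As $s\to0$, with $l=\log(1/s)$,
\[
Z\sim l,\qquad m\asymp D\asymp\frac1{sl},\qquad v\asymp\frac1{s^2l}.
\]
So the saddle point exists for all small $\e$. Fix $d$ and let $\e\to0$. Then
$s\beta\to0$ and $s\log z\to0$. Since $Q_s\le1$, identity \eqref{key} gives
$\sup R\le e^{dH}\Psi(z)^{-s/\tau}\sim e^{dH}$. Therefore
\[
n(\e,d)/\cN(\e,d)\le(1+o(1))\,s\sqrt{2\pi dv}\to0
\]
for every $d$, while $K_d\ge e^{-2hs}$. Thus \eqref{main} is not uniform in $\e$.

\subsection{A spectrum without the third moment}

Let $\la_i^2=1/(i\log^4(i+1))$. Then $\Mom\theta$ holds exactly for $\theta<3$.
As $x\to\infty$,
\[
\PP(W>x)=O(x^{-3}),\qquad \EE\,W^3\ind\{W\le x\}\sim\frac{\log x}{8\Lambda\s^3}.
\]
Splitting \eqref{G} at $W=\sqrt d$ gives
\[
\sqrt d\,L_d(z)=-\tfrac16(z^2-1)\phi(z)\,\EE\,W^3\ind\{W\le\sqrt d\}+O(1).
\]
By Theorem~\ref{T:fixed},
\[
n(\e,d)=\cE^de^{2q\sqrt d}\,d^{\,-\frac12+\frac{z^2-1}{48\Lambda\s^2}+o(1)}.
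\]
Here Theorem~\ref{T:LT} applies, but the power of $d$ depends on the error level.

\end{document}
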